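# Sharp synchronization thresholds of Dirac-Bianconi driven oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Node and link signals that cannot oscillate in isolation may do so once the Dirac-Bianconi operator couples them. Simulations on a triangle have indicated that two such oscillators synchronize at much weaker coupling if the interaction reaches the links. We prove a sharp form of this observation for the FitzHugh-Nagumo version of the model on arbitrary networks. Let $\delta$ be the ratio of time scales and $\Delta$ the detuning. Near a regular attracting relaxation cycle, the locking threshold is of order $\delta|\Delta|$ for Dirac-Bianconi coupling and of order $|\Delta|$ for diffusive node coupling. We find the constants under explicit nondegeneracy conditions. No interaction confined to the nodes locks below order $|\Delta|$. The proof rests on a phase reduction that is uniform in $\delta$ and allows node couplings much larger than $\delta$. Every network supports such oscillators, including a family whose threshold ratio lies between $10\delta$ and $12\delta$.

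## I. Introduction

Many networked systems carry variables on links and higher-dimensional simplices as well as on nodes [1]. The Dirac-Bianconi operator couples these topological signals across adjacent dimensions [2]. It can generate patterns [3] and synchronize signals that are oscillators in their own right [4,5].

Muolo, León, Kato and Nakao [6], building on the phase description of collectively oscillating networks [7], considered units that oscillate only because of this operator. They simulated a FitzHugh-Nagumo (FHN) model on a triangle, with fast nodes, slow links and $\delta=0.08$. Two detuned copies locked at a coupling of about $0.2$ through the nodes, and of about $0.006$ when the links were also involved. Numerically computed phase sensitivities explained this gap qualitatively, but first-order phase reduction missed the node threshold. It remained open how the gap depends on the network and on $\delta$, and whether a better node coupling could close it.

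These are questions about relaxation oscillators. The existence and stability of relaxation cycles in several dimensions are classical [8,9]. Somers and Kopell showed how coupling of fast variables synchronizes by shifting the jumps [10]. The closest result to ours is due to Izhikevich [11], who derived phase equations with discontinuous coupling functions, explicit when there is one slow variable. That reduction assumes a coupling $\epsilon\ll\delta$; see also [12], and [13] for a discussion of the double limit. Related work treats singular and piecewise smooth phase responses [14,15], large slowly varying inputs [16], and phase waves in the FHN partial differential equation [17]. For a fixed detuning and small $\delta$, however, the node threshold has $\epsilon\gg\delta$.

In this work we prove a phase reduction that imposes no relation between $\delta$ and the size of the node input. It allows any number of fast and slow variables, and inputs that are merely bounded and measurable. We use it to determine both locking thresholds and to bound what any node coupling can achieve.

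Section II fixes the notation. In Sec. III we construct oscillators on every network and state the threshold theorem. In Sec. IV we develop the phase description, prove the theorem and evaluate the constants.

## II. Topological signals and the Dirac-Bianconi operator

Consider a finite network with arbitrarily oriented links and incidence matrix $B$. A node signal $u$ and a link signal $v$ form the spinor $X=(u,v)$, and the Dirac-Bianconi operator acts as

$$\mathcal D X=(Bv,\;B^\top u).$$

We write $e_i$ for the indicator vector of node $i$ and $d_i=(BB^\top)_{ii}$ for its degree.

Unlike Ref. [6], we do not require the network to be Eulerian. The proofs use only that $B$ is a real matrix. They therefore apply equally to the boundary operator between any two consecutive dimensions of a simplicial or cell complex.

## III. Dirac-Bianconi driven relaxation oscillators

The model of Ref. [6] is

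$$\dot u_i=f(u_i)-(Bv)_i+I_i,\qquad \dot v_j=\delta_j\big((B^\top u)_j-b_jv_j+a_j\big),\qquad f(u)=u-u^3,$$

where we have absorbed the orientation signs into $a_j$. Let $\delta_j=\delta R_j$, with $R_j,b_j>0$ fixed, and put $R=\mathrm{diag}(R_j)$ and $\mathsf b=\mathrm{diag}(b_j)$. In the slow time $\tau=\delta t$, with a node input $p$ and a link input $q$, the model reads

$$\delta u_i'=f(u_i)-y_i+p_i,\qquad v'=G(X)+q, \tag{1}$$

where $y=Bv-I$ and $G(X)=R(B^\top u-\mathsf bv+a)$.

The *limit system* has $\delta=0$ and no inputs. Each node then sits on an outer branch of $f(u_i)=y_i$, that is, $|u_i|\ge u_*=1/\sqrt3$. When it reaches a fold $(u_i,y_i)=\pm(u_*,y_*)$, with $y_*=f(u_*)$, it jumps to $\mp2u_*$. Every jump has length $\sqrt3$.

A $T$-periodic solution $X^0$ of the limit system is a **regular cycle** if:

- it has finitely many jump times $\tau_k$ per period, and at least one;
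- at $\tau_k$ a single node $i_k$ is at a fold, which it reaches with speed $c_k=|y_{i_k}^{0\,\prime}(\tau_k^-)|>0$;
- at all other times no node is at a fold.

We place the time origin away from the jumps. Put $\mathsf m(\tau)=\mathrm{diag}\big(1/|f'(u_i^0(\tau))|\big)$ and $m_k=\sqrt3/c_k$. The matrix $\mathsf m$ is integrable, since its singularities are of order $(\tau_k-\tau)^{-1/2}$. The linearization about the cycle, with node inputs $\pi(\tau)$ and $\pi_k$ and link input $\chi(\tau)$, is

$$\begin{aligned}\eta'&=RB^\top\mathsf m\,(\pi-B\eta)-R\mathsf b\,\eta+\chi,\\ \eta(\tau_k^+)&=\eta(\tau_k^-)+m_k\big(\pi_k-(B\eta(\tau_k^-))_{i_k}\big)RB^\top e_{i_k}.\end{aligned} \tag{2}$$

Without inputs, $v^{0\prime}$ solves (2), so the monodromy matrix $\mathcal M$ has the eigenvalue $1$. The cycle is **attracting** if this eigenvalue is algebraically simple and all others lie inside the unit circle. For small $\delta$, an attracting regular cycle gives an exponentially stable limit cycle of (1). This is known [8,9], and also follows from Proposition 1 below.

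### A. Oscillators on every network

**Theorem 1.** *Let $R_j=1$ and $b_j=b$ for all links.*

*(a) If $b<3d_r/2$ for a node $r$, there are $I$ and $a$ for which an attracting regular cycle exists.*

*(b) If $b\ge2\max_i d_i$, there is no regular cycle for any $I$ and $a$.*

In particular, the value $b=0.3$ of Ref. [6] permits oscillations on every network with a link.

*Proof.* (a) Write $d=d_r$. For large $M$ choose

$$I_r=0,\qquad I_j=M^3-M\quad(j\ne r),\qquad a=-MB^\top(\mathbf 1-e_r). \tag{3}$$

On the upper branch, $u_j=M+O(M^{-2})$ for $j\neq r$, in the $C^1$ sense on bounded sets of $v$. Hence $v'=u_rB^\top e_r-bv+O(M^{-2})$.

At $M=\infty$, the component of $v$ orthogonal to $B^\top e_r$ decays as $e^{-b\tau}$, and

$$y_r'=W(u_r),\qquad W(u)=(d-b)u+bu^3. \tag{4}$$

Since $b<3d/2$, the odd function $W$ is positive on $[u_*,2u_*]$. Node $r$ therefore runs through both branches and jumps twice per period. This is a regular cycle, and its nontrivial multipliers all equal $e^{-bT}$.

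On each half of the cycle, take $u_r$ as the independent variable. The equation becomes $dv/du_r=f'(u_r)G/(BG)_r$, which is smooth up to the fold. The return map thus converges in $C^1$ as $M\to\infty$, and its attracting fixed point persists. In this variable the coefficients of (2) are bounded and converge, so the perturbed cycle is attracting.

(b) We use a potential of the kind introduced by Brayton and Moser [18]. Let $F'=f$ and

$$V(u)=\tfrac12|B^\top u|^2-b\sum_iF(u_i)+(Ba-bI)\cdot u .$$

Between jumps $y'=\nabla V$, so $V'=\sum_if'(u_i)u_i'^2\le0$. An upward jump of node $i$ changes $V$ by

$$\int_0^{\sqrt3}\big[-c_k+d_ix-b(3u_*x^2-x^3)\big]dx=-\sqrt3\,c_k+\tfrac32d_i-\tfrac34b<0 .$$

A downward jump gives the same value, so $V$ cannot be periodic. ∎

### B. Two coupled oscillators

From now on, fix any attracting regular cycle, with any number of jumping nodes. Take two copies of (1). An oscillator in state $X$, whose partner is in state $\tilde X$, receives

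$$p=\epsilon_N(\tilde u_r-u_r)e_r+\epsilon_D\,g(X,\tilde X),\qquad q=\frac{\epsilon_D}{\delta}\,h(X,\tilde X), \tag{5}$$

with $\epsilon_N,\epsilon_D\geq0$. The first oscillator also receives a detuning $\Delta\,(p^0(X),q^0(X))$. The functions $g,h,p^0,q^0$ are arbitrary and locally Lipschitz.

The case $\epsilon_D=0$ is the diffusive coupling of Ref. [6]. The case $\epsilon_N=0$ contains its Dirac-Bianconi coupling, with the accompanying diffusive term included in $g$. The factor $1/\delta$ comes from the change of time. A shift of $I_i$, as used in Ref. [6], corresponds to $p^0=e_i$.

The pair **locks** if the difference between the numbers of completed cycles stays bounded. It **drifts** if this difference grows at least linearly in time. Section IV defines a neighborhood $\mathcal T$ of the limit cycle, and constants $\Omega$, $K_D$, $K_N\le\hat K_N$ and $K_*>0$ that do not depend on $\delta$, $\Delta$ or the coupling strengths.

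**Theorem 2.** *Assume $\Omega\ne0$. For every $\gamma\in(0,1)$ there is $s_0>0$ with the following property. Let $0<\delta\le s_0$, $\Delta\ne0$ and $|\Delta|+\epsilon_N+\epsilon_D/\delta\le s_0$. Let both oscillators start in $\mathcal T$, with any relative phase.*

*(a) Dirac-Bianconi coupling ($\epsilon_N=0$, $K_D>0$). The pair*

$$\text{locks if }\ \epsilon_D\ge(1+\gamma)\frac{\delta|\Delta\Omega|}{K_D},\qquad\text{and drifts if }\ \epsilon_D\le(1-\gamma)\frac{\delta|\Delta\Omega|}{K_D}.$$

*(b) Diffusive coupling ($\epsilon_D=0$, $K_N>0$). The pair*

$$\text{locks if }\ \epsilon_N\ge(1+\gamma)\frac{|\Delta\Omega|}{K_N},\qquad\text{and drifts if }\ \epsilon_N\le(1-\gamma)\frac{|\Delta\Omega|}{\hat K_N}.$$

*(c) If (5) is replaced by arbitrary measurable node inputs with $|p_i|\le(1-\gamma)|\Delta\Omega|/K_*$, and no link inputs, the pair drifts.*

Part (c) covers nonlinear, delayed and adaptive couplings between any sets of nodes.

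Under a simple condition (S), stated in Sec. IV C, we have $\hat K_N=K_N$. Both thresholds are then sharp, and their ratio is

$$\frac{\epsilon_D^{\,c}}{\epsilon_N^{\,c}}=\Big(\frac{K_N}{K_D}+o(1)\Big)\,\delta \tag{6}$$

as $\delta$ and $\Delta$ tend to zero, at any relative rate.

## IV. Phase description

### A. Uniform response to weak inputs

We argue along sequences with $\delta\to0$ and suppress the index. All statements concern a fixed bounded time interval. The first lemma is a forced version of the classical convergence to the limit system [8].

**Lemma 1.** *Suppose that the inputs tend to zero uniformly and $X(0)\to X^0(0)$. Then $v\to v^0$ uniformly. If $\tau_n\to\tau$, every limit point of $u(\tau_n)$ lies on the segment from $u^0(\tau^-)$ to $u^0(\tau^+)$.*

*Proof.* The cubic term gives $|u|\le C(1+\sup|v|)^{1/3}$. By Gronwall's inequality, $X$ is bounded and $v$ is uniformly Lipschitz. Pass to a subsequence along which $v$ converges uniformly.

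Each node obeys the scalar equation $\delta u_i'=f(u_i)-y_i+o(1)$. From the basin of an outer branch, it reaches any fixed neighborhood of that branch in time $O(\delta)$. It then follows the branch until a fold, because constants slightly above and below the branch are barriers on short time intervals. The limit therefore equals $X^0$ up to the first jump time $\tau_k$.

By the symmetry $(X,I,a,p,q)\mapsto-(X,I,a,p,q)$, we may assume that node $i=i_k$ jumps upward. Fix a small $\ell>0$ and then a small $\rho>0$. Suppose that $u_i$ stays below $-u_*+\ell$ until $\tau_k+\rho$. The constant $-u_*-\ell$ is a lower barrier, so $X$ stays near $X^0(\tau_k^-)$ and $y_i'\le-c_k/2$ on $[\tau_k,\tau_k+\rho]$. Since $f\ge-y_*$ on $(-\infty,2u_*]$, we get $\delta u_i'\ge c_k\rho/4-o(1)$ on the second half of this interval. This contradicts boundedness.

Hence $u_i$ reaches $-u_*+\ell$ at time $\tau_k+o(1)$. That point is in the basin of the upper branch, which $u_i$ follows afterwards. Constants slightly outside $[-u_*,2u_*]$ are barriers during the jump. Induction over the jumps completes the proof. ∎

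The next lemma is the main technical step. It assumes no relation between $s$ and $\delta$.

**Lemma 2.** *Let $\delta,s\to0$. Let $\bar X$ be unforced, with $\bar X(0)\to X^0(0)$. Let $X$ have measurable inputs that are uniformly $O(s)$, and let $X(0)-\bar X(0)=O(s)$.*

*Then $X-\bar X=O(s)$ on compact sets free of jump times. Along a subsequence, $(v-\bar v)/s$ converges uniformly on such sets to a solution $\eta$ of (2). Here $\pi$ and $\chi$ are the weak-∗ limits of $p/s$ and $q/s$. Each $\pi_k$ lies in the closed convex hull of the limits of $p_{i_k}(\tau_n)/s$ taken along subsequences with $\tau_n\to\tau_k$ and $X(\tau_n)\to X^0(\tau_k^-)$.*

*Proof.* Write $x=u-\bar u$ and $w=v-\bar v$.

*Step 1: away from folds.* On a compact interval where node $j$ does not jump,

$$\delta x_j'=S_jx_j-(Bw)_j+p_j .$$

By Lemma 1, the divided difference $S_j$ of $f$ converges uniformly to $f'(u_j^0)$, so $S_j\le-\lambda<0$. Thus

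$$|x_j(\tau)|\le|x_j(\tau_1)|e^{-\lambda(\tau-\tau_1)/\delta}+\lambda^{-1}\sup_{[\tau_1,\tau]}|(Bw)_j-p_j| . \tag{7}$$

We also have $w'=R(B^\top x-\mathsf bw)+q$. If no node jumps, Gronwall's inequality propagates the bound $x,w=O(s)$. Along a subsequence, $w/s\to\eta$ uniformly and $x/s$ converges weak-∗. Since $\delta x'/s\to0$ as a distribution, the limit of $x/s$ is $\mathsf m(\pi-B\eta)$. This gives the first line of (2).

The same estimate applies to

$$\delta\bar u_j''=f'(\bar u_j)\bar u_j'-\bar y_j', \tag{8}$$

where initially $\bar u_j'=O(1/\delta)$. It shows that $\bar u_j'$ is bounded away from $\tau=0$ and from the jumps of node $j$. Away from $\tau=0$ and from all jumps, $\bar u'\to u^{0\prime}$ uniformly.

*Step 2: approach to a fold.* Let node $i$ jump upward at $\tau_k$, and write $c=c_k$. Fix small $\rho_0,\ell_0>0$ and put $\tau_a=\tau_k-\rho_0$. For $0<\ell\le\ell_0$, let $\sigma$ and $\bar\sigma$ be the first times after $\tau_a$ at which $u_i$ and $\bar u_i$ reach $-u_*+\ell$. Both tend to $\tau_k$.

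Let $\hat X$ equal $\bar X$ until $\bar\sigma$. Afterwards, freeze its component $\hat u_i$ and let the others follow their unforced equations. For small $\rho_0$ and $\ell_0$,

$$-2c\le\hat y_i'\le-c/2\qquad\text{on }[\tau_k-2\rho_0,\max(\sigma,\bar\sigma)].$$

The derivative $\bar u_i'$ is positive at $\tau_k-2\rho_0$. By (8) it stays positive until $\bar\sigma$, since at a zero we would have $\bar u_i''>0$. We can therefore define a time shift $\xi(\tau)$ on $[\tau_a,\sigma]$ by

$$u_i(\tau)=\bar u_i(\tau+\xi(\tau)),\qquad \tau_k-2\rho_0\le\tau+\xi\le\bar\sigma .$$

It satisfies $\xi(\tau_a)=O(s)$. When we differentiate this identity, the nonlinearity cancels exactly:

$$\delta\,\bar u_i'(\tau+\xi)\,\xi'=\hat y_i(\tau+\xi)-y_i(\tau)+p_i=-\hat c\,\xi-(B\hat w)_i+p_i . \tag{9}$$

Here $\hat w=v-\hat v$, and $\hat c\in[c/2,2c]$ is the mean of $-\hat y_i'$ between $\tau$ and $\tau+\xi$. Equation (9) is a stable scalar equation all the way through the fold.

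Let $\Xi$ and $\mathcal W$ be the suprema of $|\xi|$ and $|\hat w|$ on $[\tau_a,\sigma]$. Equation (9) gives

$$\Xi\le|\xi(\tau_a)|+C(\mathcal W+s).$$

Extend $\hat u_i$ as a constant outside $[\tau_k-2\rho_0,\bar\sigma]$. It is nondecreasing, so for $\tau_1\ge\tau_a$,

$$\int_{\tau_1}^{\sigma}|u_i-\hat u_i|\le\int_{\tau_1}^{\sigma}\big[\hat u_i(\tau+\Xi)-\hat u_i(\tau-\Xi)\big]d\tau\le2\Xi\,\big[-u_*+\ell-\hat u_i(\tau_1-\Xi)\big]. \tag{10}$$

The last bracket is at most $\ell_0+C\sqrt{\rho_0}$. Using (7) for the other nodes, we obtain

$$\mathcal W\le O(s)+C(\ell_0+\sqrt{\rho_0})\,\mathcal W,$$

with $C$ independent of $\rho_0$ and $\ell_0$. If these were chosen small enough, then $\mathcal W$, $\Xi$ and $u_j-\hat u_j$ for $j\ne i$ are all $O(s)$, uniformly in $\ell\le\ell_0$.

*Step 3: value of the shift.* Take $\rho<\rho_0/2$. Let $\mathcal E$ denote any quantity whose upper limit along the sequence, in absolute value, tends to zero as $\rho,\ell\to0$.

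By (10), $\hat w$ varies by $\mathcal Es$ on $[\tau_k-2\rho,\sigma]$. Step 1 applies up to $\tau_k-\rho$. Hence, on $[\tau_k-2\rho,\sigma]$,

$$\hat w/s=\eta(\tau_k^-)+\mathcal E,\qquad \hat c=c+\mathcal E,\qquad X=X^0(\tau_k^-)+\mathcal E .$$

The relaxation rate in (9) is positive, and it is of order $1/\delta$ on $[\tau_k-2\rho,\tau_k-\rho]$. Variation of constants therefore expresses $\xi_*=\xi(\sigma)=\bar\sigma-\sigma$, up to $o(s)$, as a weighted average of $(p_i-(B\hat w)_i)/\hat c$. Thus

$$\frac{\xi_*}{s}=\frac{\bar\pi-(B\eta(\tau_k^-))_i}{c}+\mathcal E, \tag{11}$$

where $\bar\pi$ is a weighted average of $p_i/s$ over $[\tau_k-2\rho,\sigma]$.

*Step 4: the jump.* Put $G^\pm=G(X^0(\tau_k^\pm))$. For $\tau\ge\sigma$, compare $X(\tau)$ with $\bar X(\tau+\xi_*)$. At $\tau=\sigma$ their $u_i$ components agree, and their other node components differ by $O(s)$. Their link components differ by $\hat w(\sigma)-\xi_*G^-+\mathcal Es$.

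Within a time $C_\ell\delta$, both solutions have $u_i>3u_*/2$. The Lipschitz constant of (1) is $O(1/\delta)$, so their difference is at most $C_\ell' s$ during this time. Afterwards (7) holds for every node, with $\lambda$ independent of $\ell$. Up to time $\tau_k+\rho$, the link difference therefore changes by at most $C\rho s+C_\ell''\delta s=\mathcal Es$.

Undoing the shift with the help of Step 1, we find $x(\tau_k+\rho)=O(s)$ and

$$w(\tau_k+\rho)=\hat w(\sigma)+\xi_*(G^+-G^-)+\mathcal Es .$$

Now $G^+-G^-=\sqrt3\,RB^\top e_i$. Insert (11), pass to a diagonal subsequence, and let $\rho,\ell\to0$. This gives the second line of (2), with $\pi_k$ as stated. Downward jumps follow by symmetry, and we conclude by induction over the jumps. ∎

### B. Phase sensitivity of links and nodes

Let $z$ be the $T$-periodic solution of the adjoint of (2),

$$z'=B^\top\mathsf m\,BRz+\mathsf bRz,\qquad z(\tau_k^+)-z(\tau_k^-)=m_k\,(BRz(\tau_k^+))_{i_k}B^\top e_{i_k}, \tag{12}$$

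normalized by $z\cdot v^{0\prime}=1$. It exists and is unique because the multiplier $1$ is simple. For each node, define the signed measure

$$d\zeta_i=\mathsf m_{ii}\,(BRz)_i\,d\tau+\sum_{k:\,i_k=i}m_k\,(BRz(\tau_k^+))_i\,\boldsymbol\delta_{\tau_k}, \tag{13}$$

where $\boldsymbol\delta_{\tau_k}$ is a unit mass. Differentiating $z\cdot\eta$ gives

$$z(0)\cdot\big(\eta(T)-\eta(0)\big)=\mathcal R:=\int_0^Tz\cdot\chi\,d\tau+\sum_i\int_0^T\pi_i\,d\zeta_i, \tag{14}$$

where the integrand at an atom is $\pi_k$. Thus $z$ is the sensitivity of the links and $\zeta$ that of the nodes. If $\zeta$ vanished, (12) would have no nonzero periodic solution. Hence

$$K_*=\frac2T\sum_i|\zeta_i|\big([0,T)\big)>0 .$$

Let $\Sigma=\{X:\ z(0)\cdot(v-v^0(0))=0\}$. By Lemma 1, a weakly forced solution starting on $\Sigma$ near $X^0(0)$ crosses $\Sigma$ exactly once near time $T$. Denote this return point by $P^{p,q}(X)$, and write $P$ for the unforced map.

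**Proposition 1.** *There are a norm, a closed ball $\mathcal N\subset\Sigma$ about $X^0(0)$, and constants $\beta<1$ and $C$ such that, for small $\delta$ and inputs bounded by a small $s$,*

$$\|P^{p,q}(X)-P(\bar X)\|\le\beta\|X-\bar X\|+Cs\qquad(X,\bar X\in\mathcal N). \tag{15}$$

*The unforced system has an exponentially stable limit cycle through a point $X_\delta\to X^0(0)$, with period $T_\delta\to T$. Forced solutions starting in $\mathcal N$ keep returning to $\mathcal N$, eventually within $O(s)$ of $X_\delta$. For such returns, along subsequences as in Lemma 2, the return time is*

$$T_\delta-s\mathcal R+o(s). \tag{16}$$

*Proof.* Choose a norm with $|\mathcal M\eta|_*\le\beta_0|\eta|_*$ on $z(0)^\perp$, where $\beta_0<1$.

Consider any sequence with $\delta,s\to0$ and $X,\bar X\to X^0(0)$ in $\Sigma$. Apply Lemma 2 at the scale $s'=s+|X-\bar X|$, along a subsequence with $s/s'\to\nu$. Near time $T$ we have $z(0)\cdot v'\to1$. The two return times therefore differ by $-s'\,z(0)\cdot\eta(T)+o(s')$.

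The difference of the link components at return, divided by $s'$, tends to

$$\eta(T)-\big(z(0)\cdot\eta(T)\big)v^{0\prime}(0)=\mathcal M\eta(0)+O(\nu).$$

By (7) and the bound on $\bar u'$, the corresponding node difference has upper limit at most $C_0(|\eta(0)|_*+\nu)$. These constants do not depend on the sequence.

Set $\|X\|=|v|_*+\mu|u|$, with $\mu>0$ and $\beta$ chosen so that $\beta_0+\mu C_0<\beta<1$. If $C$ is large, no such sequence can violate (15). Hence (15) holds once the ball, $\delta$ and $s$ are small enough.

Lemma 1 gives $P(X^0(0))\to X^0(0)$, so all the return maps send $\mathcal N$ into itself. The contraction $P$ has a fixed point $X_\delta\to X^0(0)$. Iterating (15) with $\bar X=X_\delta$ gives the $O(s)$ bound. Finally, (16) follows from the difference of return times, (14), and $z(0)\cdot\eta(0)=0$. ∎

Let $\mathcal T$ be the union of the unforced arcs from $\mathcal N$ to their return points. It is a neighborhood of the limit cycle. A forced solution starting in $\mathcal T$ can be regarded as having left $\mathcal N$ earlier with its inputs switched off, so Proposition 1 applies to it.

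### C. Phase coupling functions

Define

$$\Omega=\frac1T\Big[\int_0^Tz\cdot q^0(X^0)\,d\tau+\sum_i\int_0^Tp_i^0(X^0(\tau^-))\,d\zeta_i\Big],$$

$$H_D(\psi)=\frac1T\int_0^Tz(\tau)\cdot h\big(X^0(\tau),X^0(\tau+\psi)\big)d\tau,\qquad H_N(\psi)=\frac1T\int_0^Tu_r^0(\tau+\psi)\,d\zeta_r(\tau). \tag{17}$$

For example, multiplying all $\delta_j$ by $1+\Delta$ corresponds to $q^0=G$ and $p^0=0$, and gives $\Omega=1$.

For both couplings put $\Gamma(\psi)=H(-\psi)-H(\psi)$. The function $\Gamma_D$ is odd and continuous, and we set $K_D=\max\Gamma_D$.

The function $H_N$ is continuous except at the finitely many differences of jump times of node $r$. There an atom of $\zeta_r$ meets a jump of $u_r^0$. At such points, let $\widehat H_N(\psi)$ be the interval obtained by allowing $u_r^0$ any value between its one-sided limits. Elsewhere let $\widehat H_N(\psi)=\{H_N(\psi)\}$. Put $\widehat\Gamma_N(\psi)=\widehat H_N(-\psi)-\widehat H_N(\psi)$. Then $K_N$ is the supremum of $\Gamma_N$ over the non-exceptional points, and $\hat K_N$ is the supremum over all the sets $\widehat\Gamma_N(\psi)$.

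These two constants agree under the following condition.

**(S)** Node $r$ does not jump, or it jumps twice per period and the two atoms of $\zeta_r$ have opposite signs.

Indeed, at $\psi=0$ each atom meets its own jump, and at the other exceptional points it meets the opposite jump. In either case, (S) makes all discontinuous terms of $\Gamma_N$ jump in the same direction. So $\widehat\Gamma_N(\psi)$ is the interval between the one-sided limits of $\Gamma_N$.

Define the phase $\theta$ of an oscillator to be $nT$ at its $n$th return to $\mathcal N$, and interpolate linearly. Let $\phi=\theta_1-\theta_2$. Locking means that $\phi$ is bounded.

**Theorem 3.** *Put $\kappa=\epsilon_D/\delta$ and $s=|\Delta|+\epsilon_N+\kappa>0$. For every $\gamma'>0$ there is $s_0>0$ such that the following holds if $\delta,s\le s_0$. Every solution starting in $\mathcal T\times\mathcal T$ satisfies, for all large $\tau$ other than return times,*

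$$\big|\phi'-\Delta\Omega-\kappa\,\Gamma_D(\phi)-\epsilon_N\Lambda\big|\le\gamma's, \tag{18}$$

*for some $\Lambda\in\widehat\Gamma_N(\psi)$ with $|\psi-\phi|\le\gamma'$.*

*Proof.* Cut off the coupling and detuning outside a large ball, so that the inputs are $O(s)$. By Proposition 1 and Lemma 1, the solutions never leave that ball, so the cutoff changes nothing. After a transient, both oscillators return within $O(s)$ of $X_\delta$, and (16) gives

$$\theta'=T/T_\delta+s\mathcal R/T+o(s). \tag{19}$$

Suppose that (18) fails along a sequence with $\delta,s\to0$, at times after the transient. Pass to a subsequence along which $\Delta/s$, $\kappa/s$ and $\epsilon_N/s$ converge, and $\phi\to\psi$ modulo $T$.

By (19), $\phi$ changes by $O(s)$ during a period. Measure time from the latest return of oscillator 1. The two states then converge, in the sense of Lemma 1, to $X^0(\tau)$ and $X^0(\tau-\psi)$. The inputs divided by $s$ converge boundedly almost everywhere, which identifies $\pi$ and $\chi$. The term $\epsilon_Dg=O(\delta s)$ drops out.

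At an atom, Lemma 2 evaluates the oscillator's own state at $X^0(\tau_k^-)$. Lemma 1 confines the partner's $u_r$ between its one-sided limits. Up to $o(s)$, the response $s\mathcal R/T$ of oscillator 1 therefore belongs to

$$\Delta\Omega+\kappa H_D(-\psi)+\epsilon_N\Big(\widehat H_N(-\psi)-\frac1T\int_0^Tu_r^0(\tau^-)\,d\zeta_r\Big).$$

For oscillator 2 the same holds with $\psi$ in place of $-\psi$ and without $\Delta\Omega$. Subtracting gives (18) along the subsequence, a contradiction. ∎

*Proof of Theorem 2.* In each case we take $\gamma'$ small in terms of $\gamma$ and the constants.

(a) If $\kappa K_D\le(1-\gamma)|\Delta\Omega|$, then $s=O(|\Delta|)$. By (18), $\phi'$ eventually has the sign of $\Delta\Omega$ and size at least $\gamma|\Delta\Omega|/2$. The pair drifts.

If $\kappa K_D\ge(1+\gamma)|\Delta\Omega|$, then $s=O(\kappa)$. Choose $\psi_0$ with $\Gamma_D(\psi_0)=K_D$. By (18) and oddness, eventually $\phi'>0$ near $\psi_0+T\mathbb Z$ and $\phi'<0$ near $-\psi_0+T\mathbb Z$. So $\phi$ cannot cross the first set downward or the second upward, and it is bounded.

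(b) For drift, use $|\Lambda|\le\hat K_N$ in the same argument. For locking, choose a non-exceptional $\psi_0$ with $\Gamma_N(\psi_0)>K_N/(1+\gamma/2)$. Near $\pm\psi_0$ the function $\Gamma_N$ is single-valued and continuous, so the argument of (a) applies.

(c) By (14) and (19), node inputs bounded by $\epsilon$ change each $\theta'$ by at most $\epsilon K_*/2+o(|\Delta|)$. Hence $|\phi'-\Delta\Omega|\le(1-\gamma)|\Delta\Omega|+o(|\Delta|)$, and the pair drifts. ∎

The condition $K_D>0$ depends on the coupling. For $h=\tilde v-v$, the normalization of $z$ gives $\Gamma_D'(0)=-2$. Every attracting regular cycle thus has a link coupling with threshold of order $\delta|\Delta|$.

In contrast, suppose that all products $R_jb_j$ are equal. Projecting (12) onto $\ker B$ and using periodicity shows that $z\perp\ker B$. A coupling that only drives circulations around cycles of the network then has $K_D=0$.

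### D. Explicit constants

We now take the cycles given by (3), and let the signal of the coupled node act on the adjacent links of the other oscillator:

$$h=\pm(\tilde u_r-u_r)\,B^\top e_r . \tag{20}$$

**Proposition 2.** *For large $M$, condition (S) holds and $K_N,K_D>0$, so (6) applies. If $b$ is small enough and $M$ is then large enough, $10<K_N/K_D<12$ on every network.*

*Proof.* The sign in (20) does not affect $K_D$, so take it positive. We first compute at $M=\infty$. Start the time at the upward jump, put $L=T/2$, and let $U(\tau)=u_r^0(\tau)$ on $(0,L)$. The function $U$ decreases from $2u_*$ to $u_*$, and $u_r^0(\tau+L)=-u_r^0(\tau)$.

Without inputs, $(B\eta)_r$ is a constant multiple of $y_r^{0\prime}$. Hence $z=B^\top e_r/y_r^{0\prime}$. By (13), $\zeta_r$ has atoms $\pm\sqrt3\,d/[W(u_*)W(2u_*)]$, which proves (S). The jump of $H_N$ at zero gives

$$K_N\ge|\Gamma_N(0^+)|=\frac{9d}{T\,(d-2b/3)(d+b/3)}>0 .$$

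For $0<\psi<L$, splitting (17) at the jumps gives $L\Gamma_D(\psi)=\mathcal A(\psi)+\mathcal A(L-\psi)$, where

$$\mathcal A(\psi)=d\int_0^{L-\psi}\Big[\frac{U(\tau)}{W(U(\tau+\psi))}-\frac{U(\tau+\psi)}{W(U(\tau))}\Big]d\tau . \tag{21}$$

The integrand is positive, because $W$ is positive and increasing on $[u_*,2u_*]$. Thus $K_D>0$.

By the proof of Theorem 1, the cycle and its sensitivities converge as $M\to\infty$. So $\Gamma_D$ converges uniformly. The function $\Gamma_N$ converges at non-exceptional points, and all its other limit values lie in $\widehat\Gamma_N$. Because of (S), both $K_D$ and $K_N$ converge. The same reasoning applies to the formulas above as $b\to0$.

It remains to evaluate them at $b=0$. Rescaling time removes $d$. With $x=\sqrt3\,U$ we have $d\tau=-(x-1/x)\,dx$ and $L=3/2-\ln2$.

*Node constant.* Extend $x$ by $x(\tau+L)=-x(\tau)$. Since $\Gamma_N$ is odd and $\Gamma_N(L-\psi)=\Gamma_N(\psi)$, it suffices to take $0<\psi\le L/2$. Put $x_1=x(\psi)$ and $x_2=x(L-\psi)$. Then

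$$-L\Gamma_N(\psi)=\tfrac32(x_1+x_2)+\int_0^L\big[x(\tau+\psi)-x(\tau-\psi)\big]\,d\Big(\frac1{x(\tau)}\Big).$$

The bracket is at most $x_1+x_2$ on $(0,\psi)$, at most $0$ on $(\psi,L-\psi)$, and at most $-(x_1+x_2)$ on $(L-\psi,L)$. The first and last intervals have masses $1/x_1-1/2$ and $1-1/x_2$. Therefore

$$-L\Gamma_N(\psi)\le\frac{(x_1+x_2)^2}{x_1x_2}\le\frac92,$$

and the value $9/2$ is approached as $\psi\to0$. The bracket is at least $-4$ and the total mass is $1/2$, so also $-L\Gamma_N\ge1$. Hence

$$K_N=\frac{9}{3-2\ln2}\approx5.58 .$$

*Link constant.* The integrand of (21) is $2\sinh t$, with $t=\ln[x(\tau)/x(\tau+\psi)]\in[0,\ln2]$. On this range, $2t\le2\sinh t\le3t/(2\ln2)$. The integral of $t$ is

$$J(\psi)=\int_0^\psi\ln x\,d\tau-\int_{L-\psi}^L\ln x\,d\tau .$$

It satisfies $J(L-\psi)=J(\psi)$ and is largest at $\psi=L/2$. Consequently

$$\frac{4J(L/2)}{L}\le K_D\le\frac{3J(L/2)}{L\ln2}.$$

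Let $Q(x)=\frac12x^2\ln x-\frac14x^2-\frac12\ln^2x$. Then $J(L/2)=Q(2)+Q(1)-2Q(x_m)$, where $x_m\in(1,2)$ solves $2-x_m^2/2+\ln(x_m/2)=L/2$. Substitution gives $1.690<x_m<1.691$, and so $0.099<J(L/2)<0.101$. Hence $0.49<K_D<0.55$ and $10<K_N/K_D<12$. ∎

In this family, the advantage of Dirac-Bianconi coupling comes entirely from the separation of time scales. If the link coupling carried the same factor $\delta$ as the rest of the link equation, its threshold would be more than ten times the node threshold.

## V. Conclusion

We have shown that the gap observed in Ref. [6] between node and Dirac-Bianconi coupling follows a scaling law in the relaxation regime. On any network, the two thresholds are of order $|\Delta|$ and $\delta|\Delta|$, with constants determined by the limit system. No redesign of the node coupling changes the first order of magnitude. The main tool is the exact equation (9) for the time shift at a fold, which removes the restriction $\epsilon\ll\delta$ on node couplings from the phase reduction of Ref. [11]. Since Proposition 1 allows arbitrary inputs, it also applies to each member of a finite population.

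The results are asymptotic in $\delta$ and $\Delta$. We have not verified that the particular parameters of Ref. [6] give a regular cycle, and we do not predict its thresholds at $\delta=0.08$. When (S) fails, the node threshold is bracketed by $K_N$ and $\hat K_N$ but not determined. Corrections at finite $\delta$, cycles with simultaneous jumps, and the existence of regular cycles for $\frac32\max_id_i\le b<2\max_id_i$ remain open.

## References

[1] G. Bianconi, *Higher-Order Networks* (Cambridge University Press, 2021).

[2] G. Bianconi, The topological Dirac equation of networks and simplicial complexes, J. Phys. Complex. **2**, 035022 (2021).

[3] L. Giambagli, L. Calmon, R. Muolo, T. Carletti and G. Bianconi, Diffusion-driven instability of topological signals coupled by the Dirac operator, Phys. Rev. E **106**, 064314 (2022).

[4] T. Carletti, L. Giambagli, R. Muolo and G. Bianconi, Global topological Dirac synchronization, arXiv:2410.15338.

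[5] W. Segnou, T. Njougouo, D. Garlaschelli and T. Carletti, Global synchronization of topological signals with time-delayed interactions, arXiv:2609.34609.

[6] R. Muolo, I. León, Y. Kato and H. Nakao, Synchronization of Dirac-Bianconi driven oscillators, arXiv:2506.20163.

[7] H. Nakao, S. Yasui, M. Ota, K. Arai and Y. Kawamura, Phase reduction and synchronization of a network of coupled dynamical elements exhibiting collective oscillations, Chaos **28**, 045103 (2018).

[8] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

[9] A. Yu. Kolesov, Yu. S. Kolesov, E. F. Mishchenko and N. Kh. Rozov, Asymptotic integration of the variational system of a multidimensional relaxation cycle I, II, Differ. Uravn. **23**, 1881 and 2036 (1987).

[10] D. Somers and N. Kopell, Rapid synchronization through fast threshold modulation, Biol. Cybern. **68**, 393 (1993).

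[11] E. M. Izhikevich, Phase equations for relaxation oscillators, SIAM J. Appl. Math. **60**, 1789 (2000).

[12] P. Ashwin, C. Bick and C. Poignard, Dead zones and phase reduction of coupled oscillators, arXiv:2107.07152.

[13] C. Kuehn, N. Berglund, C. Bick, M. Engel, T. Hurth, A. Iuorio and C. Soresina, A general view on double limits in differential equations, arXiv:2106.01160.

[14] P. Sacré and A. Franci, Singularly perturbed phase response curves, arXiv:1506.02010.

[15] Y. Park, K. M. Shaw, H. J. Chiel and P. J. Thomas, The infinitesimal phase response curves of oscillators in piecewise smooth dynamical systems, arXiv:1603.03503.

[16] W. Kurebayashi, S. Shirasaka and H. Nakao, Phase reduction method for strongly perturbed limit cycle oscillators, Phys. Rev. Lett. **111**, 214101 (2013).

[17] M. Avery, P. Carter, B. de Rijk and A. Scheel, Diffusive synchronization of phase waves in the FitzHugh-Nagumo system, arXiv:2601.05377.

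[18] R. K. Brayton and J. K. Moser, A theory of nonlinear networks I, Quart. Appl. Math. **22**, 1 (1964).
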